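\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Nn}{\mathbb N_0}
\newcommand{\Rr}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\CRN}{\mathrm{CRN}}

\title{\Large Seemingly identical chemical kinetics can be stable,\\ marginally stable, unstable, or explosive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agazzi and Mattingly found three strongly endotactic reaction networks, with stable and nearly equal fluid limits, whose jump processes are positive recurrent, null recurrent and transient. We make the fluid limits exactly equal and add explosion to the list. For every $N$ we construct one strongly endotactic network of order four and four choices of rate constants which realize the four behaviors, although their generators agree on all polynomials of degree at most $N$. The common fluid limit is that of a complex balanced system and has a globally attracting equilibrium. The order four is optimal: we prove that no endotactic network of order three explodes, whatever the number of species. For two species the threshold is five. This answers a question of Xu.
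\end{abstract}

\section{Introduction}

A chemical reaction network (CRN) with mass action kinetics can be modeled by ordinary differential equations for the concentrations, or by a Markov jump process for the molecule counts. The first model is the large volume limit of the second on bounded time intervals \cite{EK}. Over long times the two can disagree, because a reaction stops altogether when one of its reactants is missing. Agazzi and Mattingly \cite{AM} exhibited this with three asiphonic strongly endotactic networks of order seven. Their differential equations are stable and differ only in one subdominant term, while their jump processes are positive recurrent, null recurrent and transient. Independently, Anderson, Cappelletti, Kim and Nguyen \cite{ACKN} gave strongly endotactic networks of orders eight and ten that are transient and explosive, respectively. Here we ask how closely such networks can resemble each other, and how low their order can be.

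Several results limit what can happen. Weakly reversible networks are positive recurrent, as recently proved in \cite{AACLM} for two species and in \cite{CG,Peng} in general. The larger class of endotactic networks \cite{CNP} contains all the examples above. Within it, positive recurrence holds in dimension one \cite{WX} and at order one \cite{Xu1}. Xu \cite{Xu2} proved that endotactic networks of order two do not explode, and asked for the least order at which they can. The same paper records an explosive and a non-explosive one-species network with a common differential equation, namely $\dot x=\kappa x^2$. That equation blows up, and those networks are not endotactic.

We show that even when the differential equation is that of a globally stable complex balanced system, neither it, nor the diffusion approximation, nor any finite number of moment equations decides between the four behaviors. We also answer Xu's question for each number of species, which shows that the order of our example cannot be lowered.

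\subsection{The model}

A CRN on $d$ species is a finite set $\R$ of reactions $r\colon y_r\to y_r'$ between complexes $y_r\ne y_r'\in\Nn^d$. We call $y_r$ the \emph{source} and $\xi_r:=y_r'-y_r$ the \emph{reaction vector}. With $|\cdot|$ the $\ell^1$ norm, the \emph{order} of the network is $\max_r|y_r|$. Given rate constants $\kappa_r>0$, the process $X_t$ is the minimal Markov chain on $\Nn^d$ with generator
\[
 \LL f(x)=\sum_{r\in\R}\Lambda_r(x)\big(f(x+\xi_r)-f(x)\big),\qquad
 \Lambda_r(x)=\kappa_r\prod_{i=1}^d x_i(x_i-1)\cdots(x_i-y_{r,i}+1).
\]
It is \emph{explosive} if, from some state, it makes infinitely many jumps in finite time with positive probability. An irreducible chain is \emph{exponentially ergodic} if its law converges exponentially fast in total variation to a stationary distribution, from every state. The \emph{fluid limit} is the equation $\dot x=\sum_r\kappa_rx^{y_r}\xi_r$.

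The network is \emph{endotactic} \cite{CNP} if for all $w\in\Rr^d$ and $r\in\R$,
\begin{equation}\label{e:endo}
 w\cdot\xi_r>0\quad\Longrightarrow\quad\text{there is $r'\in\R$ with } w\cdot\xi_{r'}<0\text{ and } w\cdot y_{r'}>w\cdot y_r .
\end{equation}
A source is \emph{$w$-maximal} if it maximizes $w\cdot y$ among all sources. By \eqref{e:endo}, reactions with such a source have $w\cdot\xi_r\le0$. An endotactic network is \emph{strongly endotactic} \cite{GMS} if one of these inequalities is strict whenever $w$ is not orthogonal to all reaction vectors. A network is \emph{asiphonic} if for each nonempty set of species, some reaction has one of them in its product and none in its source. We abbreviate asiphonic strongly endotactic to ASE. Finally, a system is \emph{complex balanced} at $x^*\in\Rr_{>0}^d$ if, at every complex, the fluxes $\kappa_r(x^*)^{y_r}$ of the incoming and of the outgoing reactions have equal sums.

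\subsection{The examples and main results}

Call a finitely supported probability law $p=(p_{ij})$ of a pair $(I,J)\in\Nn^2$ \emph{admissible} if
\[
 J\le I+1,\qquad \E I=\tfrac13,\qquad \E J=\tfrac23 .
\]
For such a law we consider the following networks, indexed by their order:
\begin{align*}
 \CRN_3(p):&\quad \emptyset\xrightarrow{1}B\xleftarrow{32}A+2B, &&B\xrightarrow{6p_{ij}}iA+jB,\\
 \CRN_4(p):&\quad 3C\xrightarrow{1}\emptyset\xrightarrow{1}A+C\xrightarrow{1}A+B+C\xleftarrow{80}2A+2B, &&A+B+C\xrightarrow{6p_{ij}}(i+1)A+jB+2C .
\end{align*}
Reactions with rate zero and the void reaction $B\to B$ are omitted. We write $a,b,c$ for the amounts of $A,B,C$.

\paragraph{The fluid limit.} It does not depend on $p$. For $\CRN_3(p)$ it is
\begin{equation}\label{e:ode3}
 \dot a=2b-32ab^2,\qquad \dot b=1-2b-32ab^2,
\end{equation}
and for $\CRN_4(p)$ it is
\begin{equation}\label{e:ode4}
 \dot a=1+2abc-80a^2b^2,\qquad \dot b=ac-2abc-80a^2b^2,\qquad \dot c=1-3c^3+6abc+80a^2b^2 .
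\end{equation}

\paragraph{The jump process.} Its behavior is decided by a quantity which no fixed number of moments of $p$ determines:
\[
 \Delta:=3-6\,\Pp(J=0).
\]

\begin{proposition}\label{p:examples}
Let $p$ be admissible.
\begin{enumerate}
\item[(a)] If $p_{00},p_{12}>0$, then $\CRN_3(p)$ is irreducible on $\Nn^2$ and non-explosive. It is exponentially ergodic if $\Delta<0$, null recurrent if $\Delta=0$, and transient if $\Delta>0$.
\item[(b)] If $p_{00}>0$, then $\{a\ge1\}$ is the only closed communicating class of $\CRN_4(p)$. If moreover $\Delta<0$, the process is exponentially ergodic on it.
\item[(c)] If $\Delta>0$, then $\CRN_4(p)$ explodes with positive probability from every state.
\end{enumerate}
\end{proposition}

\begin{example}\label{ex:simple}
For $|s|\le1$, the law $(p_{00},p_{01},p_{10},p_{12})=\big(\frac{1-s}3,\frac{1+s}3,\frac{1+s}6,\frac{1-s}6\big)$ is admissible and has $\Delta=s$. So the five reactions
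\[
 \emptyset\xrightarrow{1}B,\qquad B\xrightarrow{2-2s}\emptyset,\qquad B\xrightarrow{1-s}A+2B,\qquad A+2B\xrightarrow{32}B,\qquad B\xrightarrow{1+s}A
\]
display the three behaviors of \cite{AM} as $s$ crosses $0$, while the differential equation stays fixed. For $s=1$, $\CRN_4(p)$ is explosive and all its complexes, products included, have at most four molecules.
\end{example}

From these two networks we obtain our first main result.

\begin{theorem}\label{t:main}
For every $N\ge1$ there are an ASE network of order four on five species and four vectors of positive rate constants for it with the following properties.
\begin{enumerate}
\item[(a)] The four generators agree on all polynomials of degree at most $N$.
\item[(b)] The four fluid limits coincide with that of a complex balanced system which does not depend on $N$. All its positive solutions converge to one positive equilibrium.
\item[(c)] On their unique closed communicating class, the four processes are respectively exponentially ergodic, null recurrent, transient but non-explosive, and explosive.
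\end{enumerate}
The first three behaviors are realized in the same way by an ASE network of order three on two species.
\end{theorem}

Property (a) says that the Kramers--Moyal expansions agree up to order $N$. For $N\ge2$, in particular, the chemical Langevin equations are the same. One cannot take $N=\infty$, since two generators of finite networks that agree on all polynomials are equal. Our second main result shows that the order four cannot be improved either, even among all endotactic networks.

\begin{theorem}\label{t:order}
The least order of an explosive endotactic mass action system on $d$ species is five for $d=2$ and four for every $d\ge3$. Both values are attained by ASE networks.

Moreover, let $\tau_T$ be the first time at which $|X_t|>T$. For every endotactic system of order at most $k$, where $k\ge2$, there are $\gamma,T_0>0$ such that
\begin{equation}\label{e:tail}
 \Pp_x(\tau_T\le t)\le\exp\big(|x|+t\,T^{k-2-\gamma}-T/2\big)\qquad\text{for all } x\in\Nn^d,\ t\ge0,\ T\ge T_0 .
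\end{equation}
In particular, at order three, $|X_t|$ almost surely grows at most polynomially in $t$.
\end{theorem}

For $d=1$ there is no explosion at any order \cite{WX}.

As in \cite{AM}, the instability of the examples comes from a layer along the boundary in which $B$ is too scarce for the restoring reaction to fire. To rule out explosion at lower orders, we construct Lyapunov functions locally and then assemble them. The local step uses the following observation. At order three, a reaction whose rate is much larger than $|x|$ involves at most one molecule of a scarce species. The relevant rates are therefore linear in the scarce species, and the minimax theorem gives one Lyapunov function that works whichever of them are present.

For the assembly we follow the scheme of Cappelletti and Cuniberti \cite{CG}, who adapted an affine approximation from \cite{OAI}. One selects finitely many directions, penalizes them, and adds up the exponentials of the resulting scores. Our local corrections are unbounded, unlike those of \cite{CG}, so we prove in full the version that we need.

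Section~\ref{s:examples} treats the examples and proves Proposition~\ref{p:examples}. Section~\ref{s:local} constructs the local Lyapunov functions, and Section~\ref{s:global} assembles them. The proofs of the two theorems are completed in Section~\ref{s:final}.

\section{Stability of the examples}\label{s:examples}

\subsection{Structure and fluid limit}

\begin{lemma}\label{l:SE}
Let $\mathcal Y$ be the set of sources of a mass action system. Suppose that each $\xi_r$ is a nonnegative combination of the vectors $y-y_r$, $y\in\mathcal Y$. Suppose also that the fluid limit equals that of a reference system whose reaction graph is strongly connected with vertex set $\mathcal Y$. Then the network is strongly endotactic.
\end{lemma}

\begin{proof}
Fix $w$. By the first hypothesis, $w\cdot\xi_r\le0$ whenever $y_r$ is $w$-maximal. If one of these inequalities is strict, that reaction serves as $r'$ in \eqref{e:endo}, and all requirements hold for $w$.

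Otherwise, for each $w$-maximal $y$, the coefficient of $x^y$ in the fluid limit is orthogonal to $w$. The reference reactions out of $y$ cannot increase $w\cdot x$, so they all preserve it and lead to $w$-maximal complexes. By strong connectivity $w\cdot y$ is constant on $\mathcal Y$. Hence $w$ is orthogonal to every $\xi_r$, and there is nothing to check.
\end{proof}

For $\CRN_3(p)$ we take the reference system
\begin{equation}\label{e:ref3}
 \emptyset\underset{4}{\overset{1}{\rightleftharpoons}}B\underset{32}{\overset{2}{\rightleftharpoons}}A+2B .
\end{equation}
It has fluid limit \eqref{e:ode3} and is complex balanced at $(\frac14,\frac14)$. For $\CRN_4(p)$ we take
\begin{equation}\label{e:ref4}
 \emptyset\xrightarrow{1}A+C\underset{4}{\overset{1}{\rightleftharpoons}}A+B+C\underset{80}{\overset{10}{\rightleftharpoons}}2A+2B,\qquad A+B+C\xrightarrow{8}3C\xrightarrow{1}\emptyset .
\end{equation}
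It has fluid limit \eqref{e:ode4} and is complex balanced at $(\frac32,\frac1{12},1)$. The first hypothesis of Lemma~\ref{l:SE} is trivial for reactions whose product is a source. For the others it follows from $j\le i+1$ and
\begin{align*}
 (i,j-1)&=(i-j+1)(0,-1)+i\,(1,1),\\
 (i,j-1,1)&=(i-j+1)(0,-1,0)+(2i+1)(1,1,-1)+(i+1)(-1,-1,2).
\end{align*}
In both networks every species can be produced starting from the empty state, so both are ASE.

\subsection{Boundary dynamics}

We use three standard drift criteria. In the first two the chain is irreducible, and $\Lambda\ge1$ is any upper bound for its total jump rate.
\begin{enumerate}
\item[(D1)] If $f$ has finite sublevel sets and bounded increments, and $\LL f\le-\alpha\Lambda$ outside a finite set for some $\alpha>0$, then the chain is exponentially ergodic. Indeed, for small $\theta>0$ we have $\LL e^{\theta f}\le-\frac12\alpha\theta e^{\theta f}$ outside that set, which is the criterion of \cite[Theorem 7.1]{MT}.
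\item[(D2)] If $F$ has finite sublevel sets and $\LL F\le0$ outside a finite set, then the chain is recurrent.
\item[(D3)] Let $F\ge0$ and $\LL F\le0$ on a set $\Omega$, and let $F\ge\vartheta>0$ at all states outside $\Omega$ that are reached from $\Omega$ in one jump. From any $x\in\Omega$ with $F(x)<\vartheta$, the chain never jumps out of $\Omega$ with positive probability. If moreover $\LL F\le-1$ on $\Omega$, it explodes with positive probability.
\end{enumerate}
To see (D3), let $\tau$ be the exit time from $\Omega$ and $\zeta$ the explosion time. Apply Dynkin's formula up to the earlier of $\tau$ and the $n$th jump, and let $n\to\infty$. This gives $\Pp_x(\tau<\zeta)\le F(x)/\vartheta$ and, in the second case, $\E_x[\tau\wedge\zeta]\le F(x)$.

Both networks move the pair $(a,b)$ through the operators
\begin{align*}
 \GG f(a,b)&:=f(a,b+1)-f(a,b)+6b\,\E\big[f(a+I,b+J-1)-f(a,b)\big],\\
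 \DD f(a,b)&:=f(a-1,b-1)-f(a,b)\qquad(a\ge1,\ b\ge2).
\end{align*}
The total rate of $\GG$ is $1+6b$, and $\GG b=1-2b$. The central quantity is $Y:=a-\max(b,1)$. Since $6\,\E(J-1)^+=6\,\Pp(J=0)-2=1-\Delta$, we find
\begin{equation}\label{e:Y}
 \DD Y=0,\qquad \GG Y=\begin{cases}0,&b=0,\\ \Delta,&b=1,\\ 4b-1,&b\ge2.\end{cases}
\end{equation}
To control large $b$, fix an integer $b_0\ge2$ with $J\le b_0$ and set $Z:=Y+3(b-b_0)^++b_0+1$. Then $Z\ge1$ has finite sublevel sets, $\DD Z=-3\cdot\one_{b>b_0}$, and
\begin{equation}\label{e:Z}
 \GG Z=\GG Y\ \ (b\le1),\qquad \GG Z\le(7-3\Delta)b+2\ \ (2\le b\le b_0),\qquad \GG Z=2-2b\ \ (b>b_0).
\end{equation}

\begin{lemma}\label{l:boundary}
\begin{enumerate}
\item[(a)] If $\Delta<0$, let $g:=Z+\frac{|\Delta|}{12}|b-1|$. There is $\alpha\in(0,1)$ such that $\DD g\le-\alpha$, and $\GG g\le-\alpha(1+6b)$ for $b\notin[2,b_0]$.
\item[(b)] If $\Delta>0$, let $U:=Y-\frac\Delta7\one_{b=0}$. Then $U\le a-1$ and $\DD U=0$. There are $\alpha,R>0$ such that $\GG (U^{-1/2})\le-\alpha U^{-3/2}$ on $\{U\ge R\}$.
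\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\DD|b-1|=-1$. Also $\GG|b-1|$ equals $-1$ at $b=0$, is at most $11$ at $b=1$, and equals $1-2b$ for $b\ge2$. Combine this with \eqref{e:Y} and \eqref{e:Z}.

(b) By \eqref{e:Y}, $\GG U\ge\Delta/7$ for $b\le1$, and $\GG U=4b-1$ for $b\ge2$. So $\GG U\ge4\alpha(1+6b)$ for some $\alpha>0$. The increments of $U$ are bounded, so Taylor's formula gives $\GG (U^{-1/2})\le(1+6b)\big(-2\alpha U^{-3/2}+O(U^{-5/2})\big)$.
\end{proof}

\subsection{The network of order three}

\begin{proof}[Proof of Proposition~\ref{p:examples}(a)]
The generator is $\LL=\GG+32ab(b-1)\DD$. The chain is irreducible because it contains the four reactions of \eqref{e:ref3}. It is non-explosive because the reactions that increase $a+b$ have at most linear rates.

\emph{The case $\Delta<0$.} Put $\Lambda=1+6b+32ab(b-1)$. By Lemma~\ref{l:boundary}(a), $\LL g\le-\alpha\Lambda$ outside the strip $2\le b\le b_0$. In the strip, $\LL g\le-\alpha\Lambda+O(1)$ and $\Lambda\ge a$. So (D1) applies.

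\emph{The case $\Delta>0$.} By Lemma~\ref{l:boundary}(b), (D3) applies to $F=U^{-1/2}$ on $\{U\ge R\}$ for large $R$. So from some states the origin is never visited with positive probability, and the chain is transient.

\emph{The case $\Delta=0$.} Let $\chi:=\min\big((b-1)^+,b_0-1\big)$ and
\[
 F:=\log Z+\frac{\chi}{3Z^2}.
\]
We check that $\LL F\le0$ when $Z$ is large.
\begin{itemize}
\item At $b=0$, the only possible jump leaves $F$ unchanged.
\item At $b=1$, $Z$ has zero drift. It jumps by $-1$ at rate one, and its other jumps are nonnegative integers. So the sum of its squared jumps, weighted by their rates, is at least $2$. Also $\chi=0$ and $\GG\chi=2$. Hence $\LL F\le(-1+\frac23)Z^{-2}+O(Z^{-3})$.
\item For $2\le b\le b_0$ we have $\DD Z=0$, $\DD\chi=-1$ and $\GG Z\le8b$. Hence
\[
 \LL F\le\frac{8b}{Z}-\frac{32\,ab(b-1)}{3Z^2}+O(Z^{-2}).
\]
This is negative for large $Z$, because $a/Z\to1$ in the strip.
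\item For $b>b_0$, no jump changes $\chi$. For fixed $\chi$ and large $Z$, $F$ is an increasing concave function of $Z$, and $\LL Z<0$.
\end{itemize}
By (D2) the chain is recurrent.

Suppose that it is positive recurrent. Start it at $(1,0)$ and let $\tau$ be the hitting time of $(0,0)$, so that $\E\tau<\infty$. From $\LL b\le1-2b$ we get $\E\int_0^\tau b_t\,dt\le\frac12\E\tau$. The process $Y(X_t)$ makes bounded jumps at rate at most $1+6b_t$, so its total variation on $[0,\tau]$ is integrable. By \eqref{e:Y} it is a local submartingale. Optional stopping then gives $-1=Y(0,0)\ge Y(1,0)=0$, a contradiction.
\end{proof}

\subsection{The networks of orders four and five}

\begin{proof}[Proof of Proposition~\ref{p:examples}(b)]
No reaction removes the last $A$, and the inflow $\emptyset\to A+C$ leads from any state into $\{a,c\ge1\}$. There the jumps $(1,0,1)$, $(0,1,0)$, $(0,-1,1)$ and $(-1,-1,1)$ allow us to reach any value of $(a,b)$ with $a\ge1$, and then to raise $c$ by any amount. The reaction $3C\to\emptyset$ finally lowers $c$ to any prescribed value. This proves the claim on communicating classes.

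Let $\Delta<0$. With $g,\alpha$ from Lemma~\ref{l:boundary}(a) and $\epsilon=\alpha/2$, put
\[
 f:=g(a,b)+\epsilon c+3\cdot\one_{c=0},
\]
and let $\Lambda$ be the total rate. The reactions contribute to $\LL f$ as follows.
\begin{itemize}
\item Those with source $A+C$ or $A+B+C$ have total rate $ac(1+6b)$ and contribute $ac(\GG g+6\epsilon b)$. This is at most $-\epsilon\,ac(1+6b)$ outside the strip $2\le b\le b_0$, and is $O(ac)$ inside it.
\item The reaction with source $2A+2B$ changes $f$ by at most $-\epsilon$.
\item The reaction $3C\to\emptyset$ changes $f$ by $-3\epsilon$, except at $c=3$, where its contribution is bounded.
\item The inflow has rate one and changes $f$ by $1+\epsilon-3\cdot\one_{c=0}$.
\end{itemize}
So $\LL f\le-\epsilon\Lambda$ at $c=0$. On $\{a,c\ge1\}$ we have $\Lambda\to\infty$ at infinity, and
\[
 \LL f\le-\epsilon\Lambda+O(1)+O(ac)\one_{2\le b\le b_0}.
\]
In the strip, $\Lambda\ge a(a-1)+c(c-1)(c-2)$, so $ac\le(a^2+c^3)^{5/6}=o(\Lambda)$. Hence (D1) applies.
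\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:examples}(c)]
The mechanism is that $c$ settles at order $a^{1/2}$, so that $a$ grows at a rate of order $a^{3/2}$. Take $U,\alpha$ from Lemma~\ref{l:boundary}(b) and put
\[
 W:=c-\tfrac12\one_{b=0},\qquad \rho:=W/\sqrt U,\qquad \Omega:=\{U\ge R,\ W\ge R\},
\]
with $R$ large. On $\Omega$ we have $ac\ge UW$. The inflow increases $U$, and the reactions with sources $2A+2B$ and $3C$ preserve it. Therefore
\[
 \LL (U^{-1/2})\le ac\,\GG (U^{-1/2})\le-\alpha\rho .
\]
The function $W$ increases by at least $\frac12$ at a rate of at least $ac$. It decreases only through $3C\to\emptyset$. For large $R$ this gives
\[
 \LL (W^{-2})\le-\frac{ac}{2W^3}+c^3\big((W-3)^{-2}-W^{-2}\big)\le-\frac1{2\rho^2}+7 .
\]
Hence $F:=(32/\alpha)U^{-1/2}+W^{-2}$ satisfies $\LL F\le7-32\rho-\frac1{2\rho^2}\le-1$ on $\Omega$, as one sees by distinguishing $\rho\le\frac14$ from $\rho\ge\frac14$. On exit from $\Omega$ we have $F\ge R^{-2}$. From any state, repeated inflows lead to a point of $\Omega$ with $F<R^{-2}$. We conclude by (D3).
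\end{proof}

\begin{lemma}\label{l:five}
There is an explosive ASE system of order five on two species.
\end{lemma}

\begin{proof}
Take an admissible $p$ with $\Delta>0$, and $U,\alpha$ from Lemma~\ref{l:boundary}(b). Add $2A$ to every complex of $\CRN_3(p)$, and add the reactions $\emptyset\rightleftharpoons2A$ with both constants equal to $\alpha/4$. Applying the same operations to \eqref{e:ref3} gives a reference system for Lemma~\ref{l:SE}. Both species can be produced from the empty state, so the network is ASE. On $\{U\ge R\}$ with $R$ large,
\[
 \LL (U^{-1/2})\le a(a-1)\Big(-\alpha U^{-3/2}+\frac\alpha4\big((U-2)^{-1/2}-U^{-1/2}\big)\Big)\le-\frac\alpha2U^{1/2}\le-1 ,
\]
so (D3) gives explosion.
\end{proof}

\section{Local Lyapunov functions}\label{s:local}

From now until the end of Section~\ref{s:global}, we fix an arbitrary endotactic system of order at most $k$, where $k\ge2$. We work in the region $|x|\le T$ for a large parameter $T$. Constants never depend on $T$ or $x$.

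A \emph{direction} is a vector $\ell\in[0,1]^d$. Its \emph{scarce} species are those in $S=S(\ell):=\{i:\ell_i=0\}$, and $x_S$ denotes the restriction of $x$ to them. Borrowing a term from \cite{CG}, we say that $\ell$ \emph{fits} $x$ with tolerance $\epsilon$ if
\[
 T^{\ell_i-\epsilon}\le\max(x_i,1)\le T^{\ell_i+\epsilon}\qquad\text{for all }i .
\]

\begin{definition}\label{d:good}
Let $\beta\in\Rr$. A direction $\ell$ is \emph{$\beta$-good} if there are $\epsilon,M>0$ such that, for every large $T$, some function $\phi\colon\Nn^d\to\Rr$ has the following properties.
\begin{enumerate}
\item[(i)] $-M(1+|x_S|)\le\phi(x)\le M$ for all $x$, and no reaction changes $\phi$ by more than $M$.
\item[(ii)] The function $E(x):=e^{\ell\cdot x+\phi(x)}$ satisfies $\LL E(x)\le MT^\beta E(x)$ whenever $|x|\le T$ and $\ell$ fits $x$ with tolerance $\epsilon$.
\end{enumerate}
\end{definition}

\subsection{Any number of species}

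\begin{lemma}\label{l:minimax}
Every direction $\ell$ is $\beta$-good for some $\beta=\beta(\ell)<k-2$.
\end{lemma}

\begin{proof}
We look for $\phi(x)=v\cdot x$ with $v\in[-2,0]^S$, extended by zero outside $S$. Then (i) holds, and $\LL E/E=\Psi\big((\Lambda_r(x))_r,v\big)$, where
\[
 \Psi(q,v):=\sum_{r\in\R}q_r\big(e^{(\ell+v)\cdot\xi_r}-1\big).
\]

\emph{Step 1: a convex set containing the rates.} Let $\R_0,\R_1,\R_2$ be the sets of reactions whose source contains respectively no, exactly one, and at least two molecules of scarce species. Then
\begin{equation}\label{e:levels}
 \ell\cdot y_r\le k-1\quad(r\in\R_1),\qquad \ell\cdot y_r\le k-2\quad(r\in\R_2).
\end{equation}
For $\eta>0$, let $Q(T,\eta)$ be the set of $q\in\Rr^\R$ for which there is $u\in[0,1]^S$ with
\begin{align*}
 T^{\ell\cdot y_r-\eta}\le q_r&\le T^{\ell\cdot y_r+\eta}&&(r\in\R_0),\\
 T^{\ell\cdot y_r-\eta}u_i\le q_r&\le T^{\ell\cdot y_r+\eta}u_i&&(r\in\R_1,\ i\in S,\ y_{r,i}>0),\\
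 0\le q_r&\le T^{\ell\cdot y_r+\eta}u_i&&(r\in\R_2,\ i\in S,\ y_{r,i}>0).
\end{align*}
These constraints are linear in $(q,u)$, so $Q(T,\eta)$ is a nonempty compact convex set.

Choose $\epsilon<\eta/k$ smaller than every positive $\ell_i$. If $T$ is large and $\ell$ fits $x$ with tolerance $\epsilon$, then
\begin{equation}\label{e:inQ}
 (\Lambda_r(x))_r\in Q(T,\eta),\qquad\text{with } u_i=\one_{x_i>0}.
\end{equation}
Indeed, $x_i\ge k$ for $i\notin S$. So the reactions in $\R_0$ have positive rate, and a reaction in $\R_1$ has positive rate exactly when its scarce species is present. Finally, every positive rate is within a constant factor of $x^{y_r}$, and hence within a factor $T^\eta$ of $T^{\ell\cdot y_r}$.

\emph{Step 2: a choice of $v$ for each $q$.} We claim that for some $\eta>0$ and all large $T$,
\begin{equation}\label{e:maxmin}
 \max_{q\in Q(T,\eta)}\ \min_{v\in[-2,0]^S}\Psi(q,v)\le T^{k-2-\eta}.
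\end{equation}
If not, there are $\eta_n\to0$, $T_n\to\infty$ and $q^n\in Q(T_n,\eta_n)$, with associated vectors $u^n$, such that
\begin{equation}\label{e:contra}
 \Psi(q^n,v)>T_n^{k-2-\eta_n}\qquad\text{for all }v\in[-2,0]^S .
\end{equation}
Along a subsequence, $\log_{T_n}u_i^n\to z_i\in[-\infty,0]$ and $\log_{T_n}q_r^n\to h_r\in[-\infty,k]$. Put $v_i:=\max(z_i,-2)$ and $w:=\ell+v$. We show that
\begin{equation}\label{e:agree}
 h_r=w\cdot y_r\qquad\text{whenever}\quad h_r\ge k-2\quad\text{or}\quad w\cdot y_r>k-2 .
\end{equation}
\begin{itemize}
\item For $r\in\R_0$ the equality always holds.
\item For $r\in\R_1$ with scarce species $i$, we have $h_r=\ell\cdot y_r+z_i$. This equals $w\cdot y_r$ unless $z_i<-2$. In that case both numbers are at most $k-3$, by \eqref{e:levels}.
\item For $r\in\R_2$, \eqref{e:levels} excludes $w\cdot y_r>k-2$. Also $h_r\le\ell\cdot y_r+z_i$ for each scarce species $i$ in the source. So $h_r\ge k-2$ forces $h_r=\ell\cdot y_r=k-2$ and $z_i=0$ for all these $i$. Then $w\cdot y_r=h_r$.
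\end{itemize}
By \eqref{e:contra} some reaction has $w\cdot\xi_r>0$. Take one with the largest $h_r$. Again by \eqref{e:contra}, $h_r\ge k-2$, so $h_r=w\cdot y_r$. Now \eqref{e:endo} provides $r'$ with $w\cdot\xi_{r'}<0$ and $w\cdot y_{r'}>h_r\ge k-2$. By \eqref{e:agree}, $h_{r'}>h_r$. For large $n$, the negative term of $r'$ in $\Psi(q^n,v)$ therefore outweighs all the positive terms. This contradicts \eqref{e:contra} and proves \eqref{e:maxmin}.

\emph{Step 3: one $v$ for all $q$.} The function $\Psi$ is continuous and linear in $q$. It is convex in $v$ because $q\ge0$. Both variables range over compact convex sets, so by the minimax theorem \cite{Sion} the maximum and the minimum in \eqref{e:maxmin} can be exchanged. Thus, for each large $T$, a single $v$ satisfies $\Psi(q,v)\le T^{k-2-\eta}$ on all of $Q(T,\eta)$. By \eqref{e:inQ}, this is (ii) with $\beta=k-2-\eta$.
\end{proof}

\subsection{Two species}

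\begin{lemma}\label{l:planar}
If $d=2$ and the order is at most four, every direction is $1$-good.
\end{lemma}

\begin{proof}
For $\ell=0$ take $\phi=0$. If both entries of $\ell$ are positive, take $\phi=0$ too. For small $\epsilon$ and large $T$, every rate is then within a factor $T^{5\epsilon}$ of $T^{\ell\cdot y_r}$, and \eqref{e:endo} gives $\LL E\le0$.

By symmetry it remains to treat $\ell=(\lambda,0)$ with $\lambda>0$. Write $x=(a,b)$. For small $\epsilon$, at the states to be considered, $a\le T$ is large and $(1+b)^4\le a^{1/2}$. So it suffices to find a bounded $\phi$ with $\LL E/E\le O(a)$ at such states.

We may assume that some reaction changes $a$. Let $m$ be the largest number of molecules of $A$ in the source of such a reaction, and call the reactions that change $a$ and attain $m$ \emph{leading}. By \eqref{e:endo} with $w=(1,0)$, all leading reactions decrease $a$. So the reactions that increase $a$ have total rate $O(a^{m-1}(1+b)^4)$, and for some $\alpha>0$,
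\begin{equation}\label{e:leading}
 \LL e^{\lambda a}\le-\alpha a^me^{\lambda a}\qquad\text{wherever a leading reaction has positive rate.}
\end{equation}
Thus $\phi=0$ works if $m\le1$. It works if $m=2$, because \eqref{e:leading} applies for $b\ge2$, and for $b\le1$ the rate of increase is $O(a)$. It also works if $3A$ or $4A$ is the source of a leading reaction. We are left with the case where all leading reactions have source $3A+B$.

Suppose first that $3A$ or $4A$ is a source. The reactions with these sources preserve $a$, so they increase $b$. Take $\phi=\eta\one_{b=0}$ with $\eta>0$. At $b=0$ these reactions decrease $E$ by a fixed factor, at a rate of order at least $a^3$, and all other rates are $O(a^2)$. At $b\ge1$, the correction only affects the reactions that remove all of $B$, whose total rate is $O(a^3)$. So $\LL E/E\le(-\alpha+O(\eta))a^3$ by \eqref{e:leading}, and a small $\eta$ works.

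Suppose finally that neither $3A$ nor $4A$ is a source. Then $3A+B$, and $2A$ if it is a source, are $(1,-1)$-maximal. So their reaction vectors $\xi=(\xi_A,\xi_B)$ satisfy $\xi_A\le\xi_B$. The source $3A+B$ is also $(1,1)$-maximal, so its reactions satisfy $\xi_A\le-|\xi_B|$, and hence $\xi_A\le-1$. Fix an integer $K\ge\max_r|\xi_r|$ and a large constant $R$, and define the bounded function $\phi$ by
\[
 \lambda a+\phi=\lambda(f+\psi),\qquad f:=a-\min(b,K),\qquad \psi:=\frac{R\min(b,K)}{a+R}\in[0,K].
\]
At $b=0$, the reactions with source $2A$ do not increase $f$, and they change $\psi$ by $O(R/a)$. All other rates are $O(a)$. So $\LL E/E\le O(a)$ for fixed $R$.

At $b\ge1$, a reaction with source $3A+B$ has $\xi_B\ge-1$. So it lowers $f$ by at least one, unless $\xi=(-1,-1)$ and $b\le K$. In that case it preserves $f$ and, for large $a$, lowers $\psi$ by at least $R/(2a)$. The reactions with other sources contribute $O(a^2(1+b)^4)$ to $\LL E/E$, uniformly in $R$. Hence there is $\alpha'>0$, independent of $R$, such that for large $a$
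\[
 \LL E/E\le-\alpha'a^3+O(a^{5/2})\quad(b>K),\qquad \LL E/E\le-\alpha'Ra^2+O(a^2)\quad(1\le b\le K).
\]
Both bounds are negative once $R$, and then $a$, are large.
\end{proof}

\section{Assembling a global Lyapunov function}\label{s:global}

\begin{proposition}\label{p:global}
Suppose that each direction $\ell$ is $\beta(\ell)$-good. Then there are a finite set $\A$ of directions and a constant $K$ with the following property. For every large $T$ there is $V\colon\Nn^d\to(0,\infty)$ such that, with $\beta:=\max_{\ell\in\A}\beta(\ell)$,
\[
 \LL V\le KT^\beta V\ \text{ on }\{|x|\le T\},\qquad V(x)\le Ke^{|x|}\ \text{ for all }x,\qquad V\ge e^{3T/4}\ \text{ on }\{|x|>T\}.
\]
\end{proposition}

Write $\epsilon(\ell)$ and $\phi_\ell$ for the objects in Definition~\ref{d:good}. From now on, ``$\ell$ fits $x$'' refers to the tolerance $\epsilon(\ell)$. No regularity of $\ell\mapsto\epsilon(\ell)$ is assumed.

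\subsection{Choice of the directions}

Let $\Sigma_j$ be the set of tuples $\sigma=(\sigma_1,\dots,\sigma_j)$ with $1=:\sigma_0\ge\sigma_1\ge\dots\ge\sigma_j\ge0$. For $\sigma\in\Sigma_d$, choose $\delta(\sigma)>0$ so small that $2\delta(\sigma)\le\epsilon(\ell)$ for every rearrangement $\ell$ of $\sigma$, and so that any two distinct numbers among $0,\sigma_1,\dots,\sigma_d$ differ by at least $5\delta(\sigma)$.

We extend $\delta$ to shorter tuples by descending induction. Suppose that it is defined on $\Sigma_j$, and let $\sigma\in\Sigma_{j-1}$. Choose a finite set $D(\sigma)\subset[0,\sigma_{j-1}]$ containing both endpoints, whose consecutive elements $t<t'$ satisfy
\begin{equation}\label{e:overlap}
 t'-\delta(\sigma,t')<t+\delta(\sigma,t).
\end{equation}
Such a set exists. Indeed, consider the points of $[0,\sigma_{j-1}]$ reached from $0$ by a finite increasing chain obeying \eqref{e:overlap}. Their supremum is itself reached, and if it were less than $\sigma_{j-1}$ the chain could be extended. We then set $\delta(\sigma):=\min_{t\in D(\sigma)}\delta(\sigma,t)$.

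Let $\Sigma^*$ be the finite set of $\sigma\in\Sigma_d$ with $\sigma_j\in D(\sigma_1,\dots,\sigma_{j-1})$ for all $j$. Let $\A$ be the set of all rearrangements of its elements. For $\sigma\in\Sigma^*$ write $\delta_j^\sigma:=\delta(\sigma_1,\dots,\sigma_j)$, so that
\begin{equation}\label{e:mono}
 \delta_1^\sigma\le\delta_2^\sigma\le\dots\le\delta_d^\sigma .
\end{equation}
For a rearrangement $\ell$ of $\sigma\in\Sigma^*$ we define the \emph{penalty} and the \emph{score}
\[
 P_\sigma:=\sum_{j:\,\sigma_j>0}T^{\sigma_j-\delta_j^\sigma},\qquad s_\ell(x):=\ell\cdot x+\phi_\ell(x)-P_\sigma .
\]
As $\A$ is finite, we may use one constant $M$ in Definition~\ref{d:good} for all $\ell\in\A$.

\begin{lemma}\label{l:select}
There is $\alpha>0$ such that the following holds for large $T$. If $|x|\le T$ and $\ell\in\A$ does not fit $x$, then $s_{\ell'}(x)\ge s_\ell(x)+T^\alpha$ for some $\ell'\in\A$.
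\end{lemma}

\begin{proof}
The set $\A$ and the penalties are invariant under permutations, so we may relabel the species to have $x_1\ge\dots\ge x_d$. Let $\sigma\in\Sigma^*$ be the decreasing rearrangement of $\ell$, and write $\delta_j=\delta_j^\sigma$. By the rearrangement inequality,
\[
 s_\ell(x)\le\sigma\cdot x-P_\sigma+M .
\]
In each of three cases we find a direction whose score exceeds $s_\ell(x)$ by a positive power of $T$. Only finitely many exponents occur, so this proves the lemma.

\emph{Case 1: $x_j>T^{\sigma_j+\delta_j}$ for some $j$.} Take the first such $j$. Then $\sigma_j<\sigma_{j-1}$. For $j=1$ this follows from $x_1\le T$. For $j>1$, equality and \eqref{e:mono} would give $x_j\le x_{j-1}\le T^{\sigma_j+\delta_j}$. So $\sigma_j$ has a successor $t'$ in $D(\sigma_1,\dots,\sigma_{j-1})$. The tuple $\sigma':=(\sigma_1,\dots,\sigma_{j-1},t',\dots,t')$ lies in $\Sigma^*$. It has no scarce species, so $\phi_{\sigma'}\ge-M$. Using \eqref{e:mono} for $\sigma'$, we get
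\[
 s_{\sigma'}(x)-s_\ell(x)\ge(t'-\sigma_j)T^{\sigma_j+\delta_j}-d\,T^{t'-\delta_j^{\sigma'}}-2M .
\]
The first term dominates by \eqref{e:overlap}.

\emph{Case 2: $\sigma_j>0$ and $x_j<T^{\sigma_j-2\delta_j}$ for some $j$.} The tuple $\sigma':=(\sigma_1,\dots,\sigma_{j-1},0,\dots,0)$ lies in $\Sigma^*$, and its scarce species are $j,\dots,d$. Hence
\[
 s_{\sigma'}(x)-s_\ell(x)\ge T^{\sigma_j-\delta_j}-(M+1)d\,T^{\sigma_j-2\delta_j}-2M .
\]
Since $\sigma_j\ge5\delta_d\ge5\delta_j$, the first term is a positive power of $T$ and dominates.

\emph{Case 3: neither of the above.} Then $\sigma$ fits $x$ with tolerance $2\delta_d\le\epsilon(\sigma)$, so $\ell\ne\sigma$. Consequently there is $j<d$ with $\sigma_j>\sigma_{j+1}$ such that the $j$-element set $\{i:\ell_i\ge\sigma_j\}$ differs from $\{1,\dots,j\}$. Writing $\ell\cdot x=\int_0^1\sum_{i:\,\ell_i\ge t}x_i\,dt$, and likewise for $\sigma$, we see that $\sigma\cdot x-\ell\cdot x\ge(\sigma_j-\sigma_{j+1})(x_j-x_{j+1})$. The scarce species of $\sigma$ have indices larger than $j$, so
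\[
 s_\sigma(x)-s_\ell(x)\ge(\sigma_j-\sigma_{j+1})(x_j-x_{j+1})-Md\,x_{j+1}-2M .
\]
Finally, $\sigma_j-\sigma_{j+1}\ge5\delta_d$ gives $x_j\ge T^{\delta_d}\max(x_{j+1},1)$. So the right-hand side is at least a positive constant times $T^{\delta_d}$.
\end{proof}

\subsection{The assembly}

\begin{proof}[Proof of Proposition~\ref{p:global}]
Put $V:=\sum_{\ell\in\A}e^{s_\ell}$ and let $|x|\le T$. If $\ell$ fits $x$, then $\LL e^{s_\ell}\le MT^\beta e^{s_\ell}$ at $x$. Suppose that it does not. The increments of $s_\ell$ are bounded and the rates are $O(T^k)$, so Lemma~\ref{l:select} gives $\LL e^{s_\ell}\le O(T^k)e^{-T^\alpha}V$ at $x$. Summing over $\ell$ proves the drift bound.

The upper bound on $V$ follows from $s_\ell(x)\le|x|+M$. For the lower bound, note that $(1,\dots,1)\in\A$ and that its penalty is $o(T)$. Its score is therefore at least $|x|-M-o(T)$.
\end{proof}

\section{Large time asymptotics}\label{s:final}

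\begin{proof}[Proof of Theorem~\ref{t:order}]
For $V$ as in Proposition~\ref{p:global}, the process $e^{-KT^\beta t}V(X_t)$ stopped at $\tau_T$ is a supermartingale. Hence, for large $T$ and $|x|\le T$,
\begin{equation}\label{e:exit}
 \Pp_x(\tau_T\le t)\le K\exp\big(|x|+KT^\beta t-3T/4\big).
\end{equation}
By Lemma~\ref{l:minimax} and the finiteness of $\A$, we can take $\beta<k-2$. This gives \eqref{e:tail} for any $\gamma\in(0,k-2-\beta)$. For $|x|>T$ that bound is trivial.

Let $k=3$. Letting $T\to\infty$ in \eqref{e:tail} shows that there is no explosion. Taking $t=n$ and $T=(4n)^{1/\gamma}$ gives the summable bound $e^{|x|-T/4}$. By the Borel--Cantelli lemma, $|X_t|=O(t^{1/\gamma})$ almost surely.

Let $d=2$ and $k=4$. By Lemma~\ref{l:planar} we can take $\beta=1$ in \eqref{e:exit}. Letting $T\to\infty$, we see that from no state does the process explode by time $1/(2K)$. By the Markov property it never explodes.

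It remains to show that the thresholds are attained. For $d=2$ this is Lemma~\ref{l:five}. For $d=3$ it follows from Proposition~\ref{p:examples}(c) and Example~\ref{ex:simple}. For $d>3$, add the reactions $\emptyset\rightleftharpoons S_i$ for each further species $S_i$, both to $\CRN_4(p)$ and to \eqref{e:ref4}. The resulting network is still explosive and asiphonic, and it is strongly endotactic by Lemma~\ref{l:SE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first construct admissible laws with equal moments up to order $N$ and different signs of $\Delta$. The functions $1$, $i$, $j$ and $\one_{j=0}$ are linearly independent on the four points $(0,0),(0,1),(1,0),(1,2)$. Under the positive weights $\frac13,\frac13,\frac16,\frac16$, their integrals are $1,\frac13,\frac23,\frac12$. So for small $\epsilon>0$ there is a measure $\nu$, with positive weights on these four points, such that
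\[
 p^s:=\nu+\epsilon\sum_{j=0}^{N+1}\binom{N+1}{j}\big(1-(-1)^js\big)\,\delta_{(N,j)}
\]
has these same four integrals at $s=0$. Here $\delta_{(N,j)}$ is a unit point mass. The $(N+1)$th finite difference annihilates polynomials of degree at most $N$, so their integrals under $p^s$ do not depend on $s$. Hence the laws $p^s$ with $|s|<1$ are admissible, have the same support, and have the same moments up to order $N$. On the other hand, $\Pp(J=0)=\frac12-\epsilon s$ under $p^s$, so $\Delta=6\epsilon s$.

Now take the union of $\CRN_3(p^s)$ and $\CRN_4(p^{s'})$ on disjoint sets of species, with
\[
 (s,s')=(-\tfrac12,-\tfrac12),\quad(0,-\tfrac12),\quad(\tfrac12,-\tfrac12),\quad(\tfrac12,\tfrac12).
\]
These are four choices of positive rate constants for one network. If $f$ is a polynomial of degree at most $N$, then $\LL f$ depends on the two laws only through their moments up to order $N$. This proves (a).

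The reference systems \eqref{e:ref3} and \eqref{e:ref4} share the complex $\emptyset$, so their union is strongly connected. By Lemma~\ref{l:SE}, our network is strongly endotactic, and it is asiphonic as before. The union of the reference systems is complex balanced, and its reaction vectors span $\Rr^5$. For a complex balanced system with a connected reaction graph, every positive solution converges to the unique positive equilibrium of its stoichiometric class \cite{And}. This proves (b).

The two components of the process are independent, and we apply Proposition~\ref{p:examples} to each. For the first choice of $(s,s')$ both are exponentially ergodic, and so is the pair. For the second, let $P_t$ and $P_t'$ be their transition functions. Then $\int_0^\infty P_t(x,x)\,dt=\infty$ and $P_t(x,x)\to0$, while $P_t'(x',x')$ has a positive limit. The product $P_t(x,x)P_t'(x',x')$ therefore tends to zero and has infinite integral, so the pair is null recurrent. For the third choice neither component explodes and the first is transient. For the fourth the second component explodes. This proves (c).

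The last assertion follows in the same way from $\CRN_3(p^s)$ alone, with $s=-\frac12,0,\frac12$.
\end{proof}

\end{document}
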